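\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\m}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
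\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{\textsc{Rigid Local Cohomology and Noncommutative Resolutions of $4$-folds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a non-singular order $\Lambda$ of dimension four and a reflexive module $T$ with Cohen--Macaulay endomorphism ring, we show that the local cohomology $H^2_\m(T)$ has no self-extensions in odd degree. This turns the noncommutative Bondal--Orlov conjecture for a class of $4$-folds into a numerical check on a single algebra: if one noncommutative crepant resolution has vanishing Euler form, then all of them are derived equivalent. No assumption is made on the characteristic or on hyperplane sections, and the singularity need not be Gorenstein. The same result extends the Auslander--Goldman freeness theorem, and Ramras's conjugacy theorem for maximal orders, to all $4$-dimensional local non-singular orders. It also shows that local contraction algebras of positive dimension on Gorenstein $4$-folds are spherical, and so give derived autoequivalences. The conjecture for arbitrary $4$-folds is not settled here.
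\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Van den Bergh conjectured that all noncommutative crepant resolutions (NCCRs) of a singularity are derived equivalent \cite[4.6]{VdB}. In dimension at most three this is a theorem, due in increasing generality to Iyama \cite{Iyama}, Iyama--Reiten \cite{IR} and Iyama--Wemyss \cite{IW2}. Given NCCRs $\End_R(M)$ and $\End_R(N)$, the equivalence comes from the bimodule $\Hom_R(M,N)$. This is reflexive, so it has projective dimension at most one, and from there it can be shown to be tilting.

In dimension four, reflexivity only bounds the projective dimension by two, and the argument stops. The sufficient criterion of \cite{IW2} is valid in any dimension, but it is a condition on the pair $(M,N)$, so using it requires knowledge of every NCCR in advance. Recently Enomoto \cite{Enomoto} obtained derived equivalences from a condition on $M$ alone, when $R$ is complete local and Gorenstein. He requires that $R$ can be cut down by a regular sequence to an isolated $3$-fold singularity over which $M$ remains maximal modifying. His result holds in every dimension, and also covers maximal modification algebras.

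Here we give a numerical condition on $M$ alone, in dimension four, which needs no such slice. There are three main outcomes.
\begin{itemize}
\item The conjecture holds for every $4$-fold admitting an NCCR whose Euler form on finite length modules vanishes.
\item A $4$-dimensional local non-singular order is, up to conjugacy, the only Cohen--Macaulay maximal order in its central simple algebra.
\item On a Gorenstein $4$-fold, each vertex of an NCCR whose contraction algebra has positive dimension gives a twist autoequivalence.
\end{itemize}
The first of these is a partial result on the conjecture. We explain in \ref{limits} which singularities lie beyond the method.

\subsection{The Obstruction Module}
Let $R$ be a Cohen--Macaulay normal domain with canonical module, all of whose maximal ideals have height four, and let $\Lambda$ be a non-singular $R$-order, as recalled in \S\ref{orders}. NCCRs are examples, as are $4$-dimensional Artin--Schelter regular algebras which are finite over their centres. A reflexive $\Lambda$-module $T$ is called \emph{modifying} if $\End_\Lambda(T)$ is maximal Cohen--Macaulay over $R$.

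The obstruction to $\pd_\Lambda T\leq 1$ is the collection of finite length modules $H^2_\m(T)$. Everything in the paper follows from the fact that these are rigid.

\begin{thm}[=\ref{rigidity}]\label{intro rigid}
Let $T$ be a modifying $\Lambda$-module, let $\m$ be a maximal ideal of $R$, and put $W=H^2_\m(T)$. Then $\Ext^i_\Lambda(W,W)=0$ for all odd $i$.
\end{thm}

Consider the Euler form $\chi(X,W)=\sum_i(-1)^i\len_R\Ext^i_\Lambda(X,W)$ on finite length modules. By \ref{intro rigid}, a non-zero obstruction satisfies $\chi(W,W)>0$. We also locate the obstruction in \ref{support}: when two NCCRs share a summand $L$, it is a module over the contraction algebra obtained by factoring out $L$.

\subsection{Applications to NCCRs and Maximal Orders}

\begin{thm}[=\ref{NCCR}]\label{intro NCCR}
Suppose that $R$ has an NCCR $\Lambda=\End_R(M)$ with $\chi(W,W)\leq 0$ for all finite length $\Lambda$-modules $W$. Then the following hold.
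\begin{enumerate}
\item For every NCCR $\End_R(N)$, the $\Lambda$-module $\Hom_R(M,N)$ is tilting. In particular, all NCCRs of $R$ are derived equivalent.
\item If $R$ is Gorenstein, then every modifying $R$-module is a summand of one which gives an NCCR. In particular, every maximal modification algebra of $R$ is an NCCR.
\end{enumerate}
\end{thm}

We give several criteria for $\chi$ to vanish in \ref{criteria}. One covers the total spaces of one-parameter deformations of $3$-fold NCCRs, whether or not the $3$-fold singularity is isolated. Another covers every order with a single simple module, and this leads to an unconditional result.

Auslander and Goldman proved that a reflexive module over a regular local ring is free if its endomorphism ring is free \cite{AG}. Ramras proved that, over a regular local ring of dimension two, the existence of a quasi-local order of finite global dimension forces all maximal orders to be conjugate \cite{Ramras}. In dimension two every maximal order is Cohen--Macaulay, and the following is the $4$-dimensional counterpart of both results.

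\begin{thm}[=\ref{local}]
Suppose that $R$ is local, and that $\Lambda$ has exactly one simple module.
\begin{enumerate}
\item Every modifying $\Lambda$-module is projective.
\item If $\Lambda$ is an order in a central simple algebra $\Sigma$ over the fraction field of $R$, then every maximal $R$-order in $\Sigma$ which is maximal Cohen--Macaulay is conjugate to $\Lambda$.
\end{enumerate}
\end{thm}

\subsection{Applications to Twists}
Donovan and Wemyss showed that relatively spherical contraction algebras induce autoequivalences over hypersurface singularities, and that the spherical property is automatic for crepant resolutions of $3$-folds with one curve in each exceptional fibre \cite{DW2}. For NCCRs of $4$-folds we obtain the following, with no hypersurface assumption.

\begin{thm}[=\ref{spherical}, \ref{twist}]
Let $R$ be complete local and Gorenstein, and let $\Lambda=\End_R(L\oplus X)$ be a basic NCCR, with $L\neq0$ and $X$ indecomposable. If $\Lambda_{\con}=\Lambda/[L]$ has positive dimension, then it is Cohen--Macaulay and relatively spherical, and $\RHom_\Lambda([L],-)$ is an autoequivalence of $\Db(\fmod\Lambda)$.
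\end{thm}

When $L=R$, we deduce in \ref{hypersurface} that $R$ has to be a hypersurface.

\subsection{Conventions}
Rings are noetherian, and modules are finitely generated right modules unless they arise as local cohomology or we say otherwise. We abbreviate maximal Cohen--Macaulay to MCM. Depth, dimension and reflexivity are always measured over $R$, and $\refl\Lambda$ is the category of $\Lambda$-modules which are reflexive over $R$. We write $\add X$ for the summands of finite sums of copies of $X$. For $L\in\add M$, the ideal of $\End_R(M)$ of maps factoring through $\add L$ is denoted by $[L]$.

\section{The Obstruction Module}\label{section obstruction}

In this section we prove \ref{intro rigid}. The only tool is duality, which we set up first.

\subsection{Non-Singular Orders}\label{orders}

\begin{setup}\label{setup}
Let $R$ be a Cohen--Macaulay normal domain with canonical module $\omega_R$, such that every maximal ideal has height four. Let $\Lambda$ be a \emph{non-singular $R$-order}, that is, a module-finite $R$-algebra which is MCM over $R$ and satisfies $\gldim\Lambda_\p=\dim R_\p$ for all $\p\in\Spec R$.
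\end{setup}

An \emph{NCCR} of $R$ is a non-singular order of the form $\End_R(M)$, with $0\neq M\in\refl R$. When $R$ is Gorenstein, it is equivalent to ask that $\End_R(M)$ is MCM and has finite global dimension \cite[4.2]{VdB}.

\begin{notation}
We put $(-)^\vee:=\RHom_R(-,\omega_R)$, $\omega_\Lambda:=\Lambda^\vee$ and $\nu:=-\otimes_\Lambda\omega_\Lambda$. When $R$ is local, $D$ denotes Matlis duality.
\end{notation}

The following facts are standard, see for example \cite[\S3]{IR} and \cite[\S2]{IW1}.

\begin{lemma}\label{standard}
In the setup \ref{setup}, or after localising it at a prime of $R$, the following hold.
\begin{enumerate}
\item\label{s1} Every $\Lambda$-module which is MCM over $R$ is projective.
\item\label{s2} $\nu$ is an $R$-linear autoequivalence of $\fmod\Lambda$, which preserves $\refl\Lambda$ and commutes with local cohomology.
\item\label{s3} $\RHom_\Lambda(X,Y)^\vee\cong\RHom_\Lambda(Y,\nu X)$ for all $X,Y\in\fmod\Lambda$.
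\item\label{s4} If $R$ is local of dimension $d$, then $\pd_\Lambda X+\depth X=d$ for all $X\neq0$. Furthermore, for $W$ of finite length,
\[
D\Ext^i_\Lambda(X,W)\cong\Ext^{d-i}_\Lambda(W,\nu X).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $R$ is local of dimension $d$. If $X\neq 0$ is MCM and $\mathbf x$ is a system of parameters, then $\pd X+d=\pd(X/\mathbf xX)\leq d$.\\
(2) By (1), $\omega_\Lambda$ is projective on both sides. Dualising shows that $\Lambda\in\add\omega_\Lambda$, and that $\End_\Lambda(\omega_\Lambda)\cong\Lambda$. Hence $\omega_\Lambda$ is an invertible bimodule, and the claims follow.\\
(3) For $X=\Lambda$ this is the adjunction $\RHom_R(Y,\omega_R)\cong\RHom_\Lambda(Y,\omega_\Lambda)$. The general case follows by replacing $X$ with a finite projective resolution.\\
(4) As $\omega_\Lambda$ is a progenerator, $\pd X$ is the largest $i$ for which $\Ext^i_\Lambda(X,\omega_\Lambda)\cong\Ext^i_R(X,\omega_R)$ is non-zero. This equals $d-\depth X$ by local duality. The last statement follows from (3), since $F^\vee\cong DF[-d]$ whenever $F$ has finite length cohomology.
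\end{proof}

\subsection{Self-Extensions of Modifying Modules}

\begin{defin}
A module $T\in\refl\Lambda$ is \emph{modifying} if $\End_\Lambda(T)$ is MCM over $R$. A finite length $\Lambda$-module $W$ is \emph{even} if $\Ext^i_\Lambda(W,W)=0$ for all odd $i$.
\end{defin}

In dimension three, the first part of the next lemma is the rigidity statement which underlies the equivalences of \cite{IR,IW2}.

\begin{lemma}\label{self ext}
In the setup \ref{setup}, let $T$ be modifying. Then the following hold.
\begin{enumerate}
\item\label{e1} $\Ext^1_\Lambda(T,T)=0$.
\item\label{e2} For every maximal ideal $\m$, both $H^3_\m\RHom_\Lambda(T,T)$ and $H^3_\m\RHom_\Lambda(T,\nu T)$ vanish.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $C:=\RHom_\Lambda(T,T)$ and $\Gamma:=\End_\Lambda(T)$, so that $C^\vee\cong\RHom_\Lambda(T,\nu T)$ by \ref{standard}\eqref{s3}.\\
(1) We localise at a prime and induct on its height $d\leq4$. Since $T$ is reflexive, \ref{standard}\eqref{s4} shows that $T$ is projective if $d\leq2$, and that $\pd T\leq d-2$ otherwise. So let $d\in\{3,4\}$. On the punctured spectrum $\pd T\leq1$, and $\Ext^1_\Lambda(T,T)=0$ by induction. Thus $\tau_{\geq1}C$ has finite length cohomology. Dualising the truncation triangle gives
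\[
(\tau_{\geq1}C)^\vee\to C^\vee\to\Gamma^\vee\to .
\]
Since $\Gamma$ is MCM, $\Gamma^\vee$ is concentrated in degree zero. As $d-2\geq1$, the long exact sequence yields an injection
\[
D\Ext^1_\Lambda(T,T)\cong H^{d-1}\big((\tau_{\geq1}C)^\vee\big)\hookrightarrow H^{d-1}(C^\vee)\cong\Ext^{d-1}_\Lambda(T,\nu T).
\]
The right-hand side is zero, since $\pd T\leq d-2$.\\
(2) Localise at $\m$, and put $E:=\Ext^2_\Lambda(T,T)$, which has finite length. By (1) there is a triangle which, together with its dual, has the form
\[
\Gamma\to C\to E[-2]\to\qquad\text{and}\qquad DE[-2]\to C^\vee\to\Gamma^\vee\to .
\]
The modules $\Gamma$ and $\Gamma^\vee$ are MCM, so their local cohomology lies in degree four. The local cohomology of $E[-2]$ and of $DE[-2]$ lies in degree two. Hence $H^3_\m(C)=0=H^3_\m(C^\vee)$.
\end{proof}

\subsection{Rigidity}
We transfer the vanishing in \ref{self ext}\eqref{e2} from $T$ to its local cohomology in two steps, each of which uses the following.

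\begin{lemma}\label{inject}
In the setup \ref{setup}, let $X\in\fmod\Lambda$ and $Y\in\refl\Lambda$. For each maximal ideal $\m$ there is an injection
\[
\Ext^1_\Lambda(X,H^2_\m(Y))\hookrightarrow H^3_\m\RHom_\Lambda(X,Y).
\]
\end{lemma}
\begin{proof}
Since $Y$ has depth at least two at $\m$, there is a triangle
\[
H^2_\m(Y)[-2]\to\RG Y\to\tau_{\geq3}\RG Y\to .
\]
Apply $\RHom_\Lambda(X,-)$. The third term then has no cohomology in degree two, so the first map is injective on $H^3$. Finally, $\RG$ is given by tensoring with a \v Cech complex, and $X$ has a finite projective resolution, so $\RHom_\Lambda(X,\RG Y)\cong\RG\RHom_\Lambda(X,Y)$.
\end{proof}

The following is the main result of this section.

\begin{thm}\label{rigidity}
In the setup \ref{setup}, let $T$ be modifying, and let $\m$ be a maximal ideal. Then $W:=H^2_\m(T)$ is an even $\Lambda$-module. In particular, either $W=0$ or $\chi(W,W)>0$.
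\end{thm}
\begin{proof}
We may localise at $\m$. By local duality, $W$ is the Matlis dual of $\Ext^2_R(T,\omega_R)\cong\Ext^2_\Lambda(T,\omega_\Lambda)$. Since $\pd T\leq1$ on the punctured spectrum, $W$ has finite length. Note that $H^2_\m(\nu T)\cong\nu W$.

First apply \ref{inject} with $X=T$, and with $Y$ equal to $T$ and to $\nu T$. By \ref{self ext}\eqref{e2} this gives
\[
\Ext^1_\Lambda(T,W)=0=\Ext^1_\Lambda(T,\nu W).
\]
By \ref{standard}\eqref{s4}, these groups are dual to $\Ext^3_\Lambda(W,\nu T)$ and $\Ext^3_\Lambda(\nu W,\nu T)$ respectively. Since $\nu$ is an equivalence, we obtain
\begin{equation}\label{ext3}
\Ext^3_\Lambda(W,\nu T)=0=\Ext^3_\Lambda(W,T).
\end{equation}

Next apply \ref{inject} with $X=W$, and the same two choices of $Y$. The complex $\RHom_\Lambda(W,Y)$ has finite length cohomology, so $H^3_\m\RHom_\Lambda(W,Y)=\Ext^3_\Lambda(W,Y)$. Thus \eqref{ext3} gives
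\[
\Ext^1_\Lambda(W,\nu W)=0=\Ext^1_\Lambda(W,W).
\]
By \ref{standard}\eqref{s4} again, the first group is dual to $\Ext^3_\Lambda(W,W)$. Since $\gldim\Lambda=4$, it follows that $W$ is even, and so $\chi(W,W)\geq\len_R\End_\Lambda(W)$.
\end{proof}

\begin{lemma}\label{support}
In the setup \ref{setup}, suppose that $P$ is projective and $P\oplus T$ is modifying. Then $\Hom_\Lambda(P,H^2_\m(T))=0$ for all maximal ideals $\m$.
\end{lemma}
\begin{proof}
Since $P$ is projective, this group is $H^2_\m(\Hom_\Lambda(P,T))$. But $\Hom_\Lambda(P,T)$ is a summand of $\End_\Lambda(P\oplus T)$, so it is MCM.
\end{proof}

\section{Derived Equivalences}\label{section equivalences}

This section deduces tilting statements from \ref{rigidity}, and then gives conditions under which they apply.

\subsection{Tilting}
A module $T$ is \emph{partial tilting} if $\pd T\leq1$ and $\Ext^1_\Lambda(T,T)=0$. Such a module can be completed by the construction of Bongartz \cite{Bongartz}. Generators of the $R$-module $\Ext^1_\Lambda(T,\Lambda)$ define a universal extension
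\begin{equation}\label{bongartz}
0\to\Lambda\to B\to T^{\oplus n}\to0,
\end{equation}
and $T\oplus B$ is tilting. If $T$ is reflexive then so is $B$, by the depth lemma.

We call $T\in\refl\Lambda$ a \emph{height one progenerator} if $T_\p$ is a progenerator of $\fmod\Lambda_\p$ for all primes of height at most one. In that case
\begin{equation}\label{refl equiv}
\Hom_\Lambda(T,-)\colon\refl\Lambda\to\refl\End_\Lambda(T)
\end{equation}
is an equivalence \cite[2.4]{IR}. This holds for any module-finite $R$-algebra in place of $\Lambda$, and in particular for $R$ itself.

\begin{thm}\label{tilting}
In the setup \ref{setup}, let $P$ be a projective module, possibly zero. Suppose that there is no non-zero even module $W$ with $\Hom_\Lambda(P,W)=0$. If $P\oplus T$ is modifying, then the following hold.
\begin{enumerate}
\item\label{t1} $T$ is partial tilting.
\item\label{t2} If $T$ is a height one progenerator and $\End_\Lambda(T)$ is a non-singular order, then $T$ is tilting.
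\end{enumerate}
\end{thm}
\begin{proof}
(1) By \ref{rigidity} and \ref{support}, $H^2_\m(T)=0$ for every maximal ideal $\m$. Hence $\depth T_\m\geq3$, so $\pd T\leq1$ by \ref{standard}\eqref{s4}. The vanishing of $\Ext^1_\Lambda(T,T)$ is \ref{self ext}\eqref{e1}.\\
(2) Put $\Gamma:=\End_\Lambda(T)$. We first observe that if $Y\in\refl\Lambda$ and $\Hom_\Lambda(T,Y)$ is MCM, then $Y\in\add T$. Indeed, $\Hom_\Lambda(T,Y)$ is a projective $\Gamma$-module by \ref{standard}\eqref{s1} applied to $\Gamma$, and \eqref{refl equiv} is an equivalence.

By (1) and \ref{standard}\eqref{s3}, $\Hom_\Lambda(T,\nu T)\cong\Gamma^\vee$ is MCM, and so $\nu T\in\add T$. Now take $B$ as in \eqref{bongartz}. Since $T\oplus B$ is tilting and $\nu T\in\add T$, both $\RHom_\Lambda(T,B)$ and its dual $\RHom_\Lambda(B,\nu T)$ are concentrated in degree zero. Thus $\Hom_\Lambda(T,B)$ is MCM, so $B\in\add T$, and $T$ is tilting.
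\end{proof}

Recall from \cite{IW1} that $N\in\refl R$ is modifying if $\End_R(N)$ is MCM. If in addition every $N'$ with $N\oplus N'$ modifying lies in $\add N$, then $\End_R(N)$ is a \emph{maximal modification algebra}. Taking $L=0$ below gives \ref{intro NCCR}.

\begin{cor}\label{NCCR}
With $R$ as in \ref{setup}, let $\Lambda=\End_R(M)$ be an NCCR, and let $L\in\add M$, possibly zero. Suppose that $\chi(W,W)\leq0$ for every finite length $\Lambda$-module $W$ annihilated by $[L]$. Let $N$ be a modifying $R$-module with $L\in\add N$.
\begin{enumerate}
\item If $\End_R(N)$ is an NCCR, then $\Hom_R(M,N)$ is a tilting $\Lambda$-module of projective dimension at most one, and so $\End_R(N)$ is derived equivalent to $\Lambda$.
\item If $R$ is Gorenstein, then there exists $N'\in\refl R$ such that $\End_R(N\oplus N')$ is an NCCR. In particular, if $\End_R(N)$ is a maximal modification algebra, then it is an NCCR.
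\end{enumerate}
\end{cor}
\begin{proof}
Put $P:=\Hom_R(M,L)$ and $T:=\Hom_R(M,N)$. By reflexive equivalence $\End_\Lambda(T)\cong\End_R(N)$, and $P\in\add T$, so $P\oplus T$ is modifying. A module $W$ satisfies $\Hom_\Lambda(P,W)=0$ if and only if it is annihilated by $[L]$. Non-zero even modules have $\chi(W,W)>0$, so the hypothesis of \ref{tilting} holds.\\
(1) Since $R$ is normal, $M$ and $N$ are free at all primes of height at most one. Hence $T$ is a height one progenerator, and \ref{tilting}\eqref{t2} applies.\\
(2) Take $\omega_R=R$. Then $\omega_\Lambda\cong\Lambda$ as bimodules \cite[2.4]{IR}, so $\nu$ is the identity. By \ref{tilting}\eqref{t1} we can form $B$ as in \eqref{bongartz}, and by reflexive equivalence $B\cong\Hom_R(M,N')$ for some $N'\in\refl R$. Since $T\oplus B$ is tilting,
\[
\End_R(N\oplus N')\cong\RHom_\Lambda(T\oplus B,T\oplus B).
\]
This is isomorphic to its own dual by \ref{standard}\eqref{s3}, and hence is MCM. It has finite global dimension, being derived equivalent to $\Lambda$, so it is an NCCR. If $N$ is maximal then $N'\in\add N$, which gives the last claim.
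\end{proof}

\subsection{Vanishing of the Euler Form}
For $W$ of finite length, $\chi(X,W)$ is defined for all $X\in\fmod\Lambda$, and depends only on the class of $X$ in $K_0(\fmod\Lambda)$. Modules supported at different maximal ideals are orthogonal, so the vanishing of $\chi$ on finite length modules can be checked locally.

\begin{lemma}\label{moves}
In the setup \ref{setup}, suppose that $R$ is local, and let $S$ be a simple $\Lambda$-module. If there is a factor ring $A$ of $\Lambda$ of positive dimension whose only simple module is $S$, then $\chi(S,-)=0$.
\end{lemma}
\begin{proof}
Choose a prime $\p$ in the support of $A$ with $\dim R/\p=1$, and let $Y$ be the quotient of $A/\p A$ by its largest finite length submodule. Then $Y\neq0$, and any $t\in\m\setminus\p$ is a non-zerodivisor on $Y$. Hence $Y/tY$ has class zero in $K_0(\fmod\Lambda)$. It is also a non-zero $A$-module of finite length, so its class is a positive multiple of $[S]$.
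\end{proof}

\begin{prop}\label{criteria}
In the setup \ref{setup}, $\chi$ vanishes on finite length modules in each of the following cases.
\begin{enumerate}
\item\label{c1} $K_0(\fmod\Lambda)\otimes\mathbb Q$ is one-dimensional.
\item\label{c2} $R$ is local, and $\Lambda/t\Lambda$ has finite global dimension for some $0\neq t\in\m$.
\item\label{c3} $R$ is local, and each simple module is the only simple module of some factor ring of $\Lambda$ of positive dimension.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The rank over $R$ identifies $K_0(\fmod\Lambda)\otimes\mathbb Q$ with $\mathbb Q$, and finite length modules have rank zero.\\
(2) Let $S$ and $S'$ be simple, so that both are annihilated by $t$. Then
\[
\RHom_\Lambda(S,S')\cong\RHom_{\Lambda/t\Lambda}(S\otimes^{\mathbf L}_\Lambda\Lambda/t\Lambda,S').
\]
The first argument on the right has cohomology $S$ in degrees $-1$ and $0$, so its class is zero. The Euler form of $\Lambda/t\Lambda$ is defined and additive, by finiteness of global dimension, and so $\chi(S,S')=0$.\\
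(3) This is \ref{moves}.
\end{proof}

\begin{example}\label{AS}
Let $\Lambda$ be a connected graded algebra over a field, of finite global dimension, which is finite over a central graded polynomial subring $R$ in four variables. By \cite{SZ}, $\Lambda$ is Auslander regular and Cohen--Macaulay of dimension four, and hence is a non-singular $R$-order. Further $K_0(\fmod\Lambda)\cong\mathbb Z$ by \cite[\S6]{Quillen}. Thus \ref{criteria}\eqref{c1} holds, and \ref{tilting} shows that every non-singular order which is reflexive equivalent to $\Lambda$, in the sense of \eqref{refl equiv}, is derived equivalent to it. This includes all skew polynomial rings in four variables at roots of unity, and the $4$-dimensional Sklyanin algebras at points of finite order.
\end{example}

\begin{remark}\label{limits}
The obstruction in \ref{rigidity} does occur. Let $R$ be local and Gorenstein, and suppose that $\Lambda/[L]$ is non-zero and has finite length, for some $0\neq L\in\add M$. Let $K$ be the kernel of a right $\add L$-approximation of $M$. Then $L\oplus K$ is modifying \cite[6.10]{IW1}, and $\Hom_R(M,K)$ is a second syzygy of $\Lambda/[L]$, so
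\[
H^2_\m(\Hom_R(M,K))\cong\Lambda/[L]\neq0 .
\]
This happens whenever $R$ has an isolated singularity, is not regular, and lies in $\add M$. For such rings the hypothesis of \ref{intro NCCR} fails, and we do not prove the conjecture.
\end{remark}

\subsection{Local Orders}
We now take a single simple module. Localising any algebra in \ref{AS} at the origin gives an example.

\begin{thm}\label{local}
In the setup \ref{setup}, suppose that $R$ is local, and that $\Lambda$ has exactly one simple module $S$.
\begin{enumerate}
\item Every modifying $\Lambda$-module is projective.
\item If $\Lambda$ is an order in a central simple algebra $\Sigma$ over the fraction field of $R$, then every maximal $R$-order in $\Sigma$ which is MCM is conjugate to $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $T\neq0$ be modifying. By \ref{criteria}\eqref{c3} and \ref{tilting}\eqref{t1}, $T$ is partial tilting, so $\Ext^1_\Lambda(T,-)$ is right exact and vanishes on $T$. Since $T$ surjects onto $S$, this functor vanishes on $S$, and hence on all finite length modules. For any $Y\in\fmod\Lambda$, right exactness now gives
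\[
\Ext^1_\Lambda(T,Y)\otimes_RR/\m\cong\Ext^1_\Lambda(T,Y/\m Y)=0 .
\]
By Nakayama's lemma $\Ext^1_\Lambda(T,Y)=0$, so $T$ is projective.\\
(2) Let $\Gamma$ be such an order, and let $T\subset\Sigma$ be the reflexive hull of the lattice $\Gamma\Lambda$. Then $\End_\Lambda(T)=\{\sigma\in\Sigma\mid\sigma T\subseteq T\}$ is an order containing $\Gamma$, so it equals $\Gamma$. Thus $T$ is modifying, and so projective by (1).

Write $S^{\oplus a}$ and $S^{\oplus b}$ for the tops of $T$ and $\Lambda$. Projective modules with isomorphic tops are isomorphic, so $T^{\oplus b}\cong\Lambda^{\oplus a}$. Since $T$ and $\Lambda$ have the same rank, $a=b$, and therefore $T\cong\Lambda$. It follows that $T=\sigma\Lambda$ for some unit $\sigma\in\Sigma$, and $\Gamma=\sigma\Lambda\sigma^{-1}$.
\end{proof}

\section{Twist Functors}\label{section twists}

In this section we use the relative form of \ref{tilting}, which constrains the Euler form at only one vertex. The rest of the NCCR is arbitrary.

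\subsection{Local Contraction Algebras}

\begin{setup}\label{setup twist}
Let $R$ be a complete local Gorenstein normal domain of dimension four, and let $\Lambda=\End_R(M)$ be an NCCR. Suppose that $M=L\oplus X$ is basic, with $L\neq0$ and $X$ indecomposable. Put $I:=[L]$ and $A:=\Lambda_{\con}=\Lambda/I$, and assume that $\dim A>0$.
\end{setup}

The ring $A$ is local, and we write $S$ for its simple module. Put $P:=\Hom_R(M,L)$ and $Q:=\Hom_R(M,X)$, so that $A\cong Q/QI$. Since $L$ and $X$ are free in codimension one, $\dim A\leq2$. Following \cite{DW2}, we say that $A$ is \emph{$t$-relatively spherical} if $\Ext^j_\Lambda(A,S)$ is isomorphic to $\End_\Lambda(S)$ for $j=0,t$, and vanishes otherwise.

\begin{thm}\label{spherical}
In the setup \ref{setup twist}, put $t:=4-\dim A$. Then $A$ is Cohen--Macaulay and $t$-relatively spherical, and $\RHom_\Lambda(A,\Lambda)\cong A[-t]$ as left modules.
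\end{thm}
\begin{proof}
Let $L'\to X$ be a minimal right $\add L$-approximation, with kernel $K$. There is an exact sequence
\[
0\to\Hom_R(M,K)\to\Hom_R(M,L')\to Q\to A\to0 ,
\]
and the mutation $L\oplus K$ is modifying by \cite[6.10]{IW1}. The finite length modules $W$ with $\Hom_\Lambda(P,W)=0$ are filtered by $S$, and $\chi(S,S)=0$ by \ref{moves}, so none of them is even unless it is zero. By \ref{tilting}\eqref{t1}, $\pd\Hom_R(M,K)\leq1$. Hence the minimal projective resolution of $A$ has the form
\begin{equation}\label{resolution}
0\to Q^{\oplus c}\oplus P_3\to Q^{\oplus b}\oplus P_2\to P_1\to Q\to A\to0
\end{equation}
with all $P_i\in\add P$. Thus $\RHom_\Lambda(A,A)\cong A\oplus F$ as complexes of left $A$-modules, where
\[
F:=[A^{\oplus b}\to A^{\oplus c}]
\]
lies in degrees two and three. By minimality, its differential has entries in the radical of $A$.

Consider the complex of left $A$-modules $\Omega:=\RHom_R(A,R)$. We claim that $\Omega\cong F$. As $\omega_\Lambda\cong\Lambda$, we have $\Omega\cong\RHom_\Lambda(A,\Lambda)$ over $\Lambda$, and so $A\otimes^{\mathbf L}_\Lambda\Omega\cong A\oplus F$. Since $\dim A\leq2$ and $\pd_\Lambda A\leq3$, the cohomology of $\Omega$ lies in degrees two and three. The ideal $I$ is idempotent, so $\Tor_1^\Lambda(A,H)=I\otimes_\Lambda H=0$ for every left $A$-module $H$. The Tor spectral sequence therefore shows that the natural map
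\[
H^q(\Omega)\to H^q(A\otimes^{\mathbf L}_\Lambda\Omega)
\]
is surjective for $q=2,3$. Its composite with the map induced by the counit $A\otimes^{\mathbf L}_\Lambda\Omega\to\Omega$ is the identity. Hence the counit is an isomorphism on $H^2$ and $H^3$, and it restricts to the claimed quasi-isomorphism $F\to\Omega$.

By adjunction and biduality,
\[
\RHom_{A^{\mathrm{op}}}(F,F)\cong\RHom_R(\Omega,R)\cong A .
\]
If $b$ and $c$ were both positive, then a map $A^{\oplus b}\to A^{\oplus c}$ with a unit entry would give a non-zero class in degree one on the left. So $F$ is a shift of a free module, of rank $n$ say. Then $A^{\oplus n^2}\cong A$ as $R$-modules, which forces $n=1$.

We conclude that $\Omega$ is a shift of $A$. By local duality $A$ is Cohen--Macaulay, and the shift is $[-t]$. Furthermore $(b,c)$ equals $(1,0)$ if $t=2$, and $(0,1)$ if $t=3$. By \eqref{resolution}, $A$ is $t$-relatively spherical.
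\end{proof}

\subsection{Consequences}
The passage from the spherical property to an autoequivalence follows the pattern of \cite{DW1,DW2}.

\begin{cor}\label{twist}
In the setup \ref{setup twist}, $\RHom_\Lambda(I,-)$ is an autoequivalence of $\Db(\fmod\Lambda)$.
\end{cor}
\begin{proof}
By \ref{spherical} and its proof, $\pd_\Lambda A=t$, and for $j\geq1$ both $\Ext^j_\Lambda(A,\Lambda)$ and $\Ext^j_\Lambda(A,A)$ vanish unless $j=t$, in which case they are isomorphic to $A$. The natural map between them is surjective for $j=t$, and so is bijective. Hence $\Ext^j_\Lambda(A,I)=0$ for $j\geq2$, and thus $\Ext^j_\Lambda(I,I)=0$ for $j\geq1$.

Since $t\geq2$, restriction gives $\Hom_\Lambda(I,\Lambda)\cong\Lambda$. Left multiplication preserves $I$, so the natural map $\Lambda\to\End_\Lambda(I)$ is an isomorphism.

Lastly $I=P\oplus QI$, and \eqref{resolution} gives a resolution of $QI$ in which $Q$ appears exactly once, with all other summands in $\add P$. It follows that $Q$, and hence $\Lambda$, lies in the thick subcategory generated by $I$. Thus $I$ is a tilting complex with endomorphism ring $\Lambda$, as required.
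\end{proof}

The following is a $4$-fold counterpart of the fact \cite[\S2]{DW2} that, for crepant resolutions of $3$-folds, local contraction algebras occur only over hypersurfaces.

\begin{cor}\label{hypersurface}
Let $R$ be a complete local Gorenstein normal domain of dimension four, whose singular locus has positive dimension. If $\End_R(R\oplus X)$ is an NCCR for some indecomposable $X$, then $R$ is a hypersurface.
\end{cor}
\begin{proof}
Take $L=R$. At any prime $\p$ outside the support of $A$, the module $X_\p$ is free, so $R_\p$ is Morita equivalent to $\Lambda_\p$, and is thus regular. Hence $\dim A>0$, and we are in the setup \ref{setup twist}.

Apply the exact functor $\Hom_\Lambda(P,-)$ to \eqref{resolution}. By \ref{spherical}, the result shows that up to free summands $X$ is its own first or second syzygy. Hence $X$ has bounded Betti numbers. Now let $Y$ be a second syzygy of the residue field. Applying $\Hom_\Lambda(P,-)$ to a finite projective resolution of $\Hom_R(R\oplus X,Y)$ gives a finite resolution of $Y$ by modules in $\add(R\oplus X)$. Thus the residue field has bounded Betti numbers, and a complete local ring with this property is a hypersurface \cite[\S8.1]{Avramov}.
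\end{proof}

\end{document}
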